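\documentclass[aps,prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On ``Non-Normalizable Densities in Strong Anomalous Diffusion'':\\
The Exact Information Carried by the Infinite Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The information distance between a superdiffusive L\'evy walk and the
L\'evy flight with the same steps is shown to decay as $t^{1-\alpha}$,
with a prefactor that is a finite functional of the non-normalizable
density. This density also fixes the limiting error probability of the
best test that uses of order $t^{\alpha-1}$ particle positions. With
fewer positions, no test works.
\end{abstract}

\maketitle

In a Comment \cite{Goychuk} on the Letter \cite{Non}, it was stressed
that the rescaled density of a superdiffusive L\'evy walk has the finite
norm $t^{\alpha-1}$ at every finite time. It was concluded that its
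non-normalizable limit, the infinite covariant density (ICD), has no
counterpart in an experiment. The Reply \cite{Reply} pointed to rescaled
histograms and to high moments. Here I answer the question
quantitatively. I show that the information distance between two
normalized laws, those of the walk and of the L\'evy flight with the same
steps, is asymptotically $t^{1-\alpha}$ times a functional of the
\textit{entire} ICD. The norm $t^{\alpha-1}$ turns out to be the number of
particles needed to tell the two apart, and the ICD gives the exact
limiting error probability of the best test.

The ICD was computed for general velocities in \cite{PRE}, extended to
higher dimensions in \cite{Fouxon}, and traced to a single long step in
\cite{BigJump}. Its matching to the stable center, and the resulting
corrections to moments, are studied in \cite{Vollmer}. The two leading
corrections in the center have relative orders $t^{-(\alpha-1)/\alpha}$
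and $t^{-(2-\alpha)/\alpha}$, and trade places at $\alpha=3/2$
\cite{Miron}. Convergence to a stable law in relative entropy is known for
sums of independent steps \cite{BCG}. I know of no such result for the
walk, whose steps are coupled by the time constraint. Leading-order
approximations of the center and the tail do not give the rate, because
the squared relative deviation must be integrated against a non-integrable
pole. Lemma 2 below supplies the missing bound.

Let me first fix the model. A particle starts at the origin of the line
and moves with velocity $v_j$ for a time $\tau_j$, $j=1,2,\dots$, all these
variables being independent. The durations have a bounded density $\psi$
with mean $\mu$, and
\begin{equation}
\psi(\tau)/\mu\sim c\,\tau^{-1-\alpha},\qquad 1<\alpha<2,\quad c>0,
\end{equation}
as $\tau\to\infty$. The velocity law $F$ is symmetric and
$0<\langle|v|^\alpha\rangle<\infty$, where brackets denote the average
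over $F$. Let $P_t$ be the law of the position $X_t$. Let $Q_t$ be the law
of the flight that makes the steps $v_j\tau_j$ instantaneously, at Poisson
times of rate $1/\mu$. Let $L_t$ be the stable density with Fourier
transform $e^{-Kt|k|^\alpha}$, where
$K=c\langle|v|^\alpha\rangle\Gamma(-\alpha)|\cos(\pi\alpha/2)|$.
All three are normalized. The ICD of \cite{Non,PRE}, as a function of
$w=x/t$, is
\begin{align}
I(w)&=I_0(w)\,
\frac{\big\langle\big(|v|-\frac{\alpha-1}{\alpha}|w|\big)|v|^{\alpha-1}
1_{|v|>|w|}\big\rangle}{\langle|v|^\alpha\rangle},\label{icd}\\
I_0(w)&=\tfrac12c\langle|v|^\alpha\rangle|w|^{-1-\alpha}.\nonumber
\end{align}
Neither function is integrable, but $0<1-I/I_0\le C|w|$.

Call $f:[0,\infty)\to\mathbb C$ \textit{admissible} if it is continuous,
is $C^2$ near $1$ with $f(1)=f'(1)=0$, and $f(r)/r$ has a finite limit as
$r\to\infty$. For two measures with densities $p,p'$ relative to any common
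reference measure, put
\[
D_f=\int H(p,p'),\qquad H(p,p')=p'f(p/p'),
\]
with $H$ extended by continuity. For example, $f=(\sqrt r-1)^2$ gives the
squared Hellinger distance. The number $D_f(I\|I_0)$ is finite, since its
integrand is $O(|w|^{1-\alpha})$ at the pole.

To compare different models I also use the condition
\begin{equation}\label{second}
\frac{\psi(\tau)}{\mu}=\frac{c}{\tau^{1+\alpha}}+O(\tau^{-2-\alpha}),\qquad
\langle|v|^{1+\alpha}\rangle<\infty,
\end{equation}
and the constants
\[
\kappa=\frac{\langle v^2\rangle}{2}\int_0^\infty\!\tau^2
\Big[\frac{\psi}{\mu}-\frac{c}{\tau^{1+\alpha}}\Big]d\tau,\quad
J=\int\frac{(L_1'')^2}{L_1}dx .
\]

\textit{Theorem.} Let $f$ be admissible and let $t\to\infty$.

(a) For every walk defined above,
\begin{equation}\label{main}
D_f(P_t\|Q_t)=[D_f(I\|I_0)+o(1)]\,t^{1-\alpha}.
\end{equation}

(b) Assume (\ref{second}). Let $P'_t$ be the law of a second walk obeying
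(\ref{second}), with the same $\alpha$ and $K$, and with its own
$I',\kappa'$. Alternatively, let $P_t'=L_t$, $I'=I_0$, $\kappa'=0$. Then
\begin{align}
D_f(P_t\|P'_t)={}&[D_f(I\|I')+o(1)]\,t^{1-\alpha}\label{two}\\
&+[\tfrac12f''(1)+o(1)](\kappa-\kappa')^2J\,t^{2-4/\alpha}.\nonumber
\end{align}

(c) If $F$ has a density at most $C(1+|v|)^{-4}$, then (a), and (b) with
$P'_t=L_t$, remain true when the condition on $f(r)/r$ is replaced by
polynomial growth of $f$.

\smallskip
Part (c) covers Gaussian, exponential and uniform velocities. With
$f=r\ln r-r+1$ it gives the relative entropy,
\begin{equation}\label{kl}
t^{\alpha-1}\!\!\int\!\ln\frac{dP_t}{dQ_t}\,dP_t\to
\int\!\Big[I\ln\frac{I}{I_0}-I+I_0\Big]dw .
\end{equation}
For $v=\pm v_0$ the relative entropy is infinite, because of the atoms at
the fronts. Part (a) still applies, with
\[
D_f(I\|I_0)=\frac{c f(0)}{\alpha}
+c\int_0^1 f\Big(1-\frac{\alpha-1}{\alpha}u\Big)\frac{du}{u^{1+\alpha}} .
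\]
Given $\alpha$ and $K$, the limits (\ref{main}) in turn determine the ICD.
Indeed, they give the distribution of $I/I_0$ under the measure $I_0\,dw$,
and $I/I_0$ is even and nonincreasing in $|w|$.

The second term of (\ref{two}) comes from the familiar $k^2$ correction in
the center \cite{Miron,Hazut}. The other central correction never
contributes, since its square is $o(t^{1-\alpha})$. The two exponents in
(\ref{two}) therefore cross not at $3/2$, but at
\begin{equation}
\alpha_*=\tfrac12(\sqrt{17}-1)\approx1.56 .
\end{equation}
The ICD term is the leading one below $\alpha_*$, provided $I\ne I'$.

I now turn to the proof. The norm $\|\cdot\|$ is the total variation, and
\textit{negligible} means smaller in this norm than every power of $1/t$.
Throughout, $t$ is large and $C$ denotes constants independent of $t$. Put
$b=t^{1/\alpha}$ and
\begin{gather*}
\omega_\beta(x)=b^{-1}(1+|x|/b)^{-\beta},\qquad \Lambda=\omega_{1+\alpha},\\
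\Theta=(b+|x|)^{-\alpha}=(b/t)\,\omega_\alpha=(b+|x|)\Lambda/t .
\end{gather*}
If a positive measure $m$ on the line has mass at most $A$, and density at
most $A\omega_\beta$ on $|y|>b$, then
\begin{equation}\label{rule}
m*\omega_{\beta'}\le CA\,\omega_{\min(\beta,\beta')}\qquad(\beta,\beta'>1).
\end{equation}
To see this, split the convolution at $|y|=\max(b,|x|/2)$.

Let $\Psi(a)=\int_a^\infty\psi$ for $a\ge0$, and $\Psi(a)=0$ for $a<0$.
Let $\nu$ and $\sigma$ be the images of $\mu^{-1}\psi(\tau)d\tau F(dv)$ and
$\mu^{-1}\Psi(\tau)d\tau F(dv)$ under $(\tau,v)\mapsto(\tau,v\tau)$. Then
$\int\tau\,d\nu=1$ and $\sigma$ is a probability measure. A subscript $Y$
denotes the spatial marginal. Since $\psi\le C\tau^{-1-\alpha}$, these
marginals have densities on $y\ne0$ with
\begin{equation}\label{tails}
\nu_Y\le C|y|^{-1-\alpha},\qquad (\tau\nu)_Y,\ \sigma_Y\le C|y|^{-\alpha}.
\end{equation}
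By dominated convergence, $\nu_Y\sim I_0$ at infinity.

We shall need the lower bounds
\begin{equation}\label{lower}
Q_t\ge\Lambda/C,\qquad L_t\ge\Lambda/C .
\end{equation}
For $Q_t$, keep only the event of exactly two steps longer than $b$. Take
the first in $b<|y|<2b$, with sign opposite to $x$. The sum of the two then
has density at least $\Lambda(x)/C$. The other steps have total variance
$O(b^2)$, so they shift it by $O(b)$ with probability at least $1/2$. The
same argument applies to $L_t$.

Next I put the walk and the flight on one Poisson clock, as is done for
limits of continuous time random walks \cite{MS}. Let $(T_s,Y_s)$ be the
compound Poisson process with jump intensity $\nu$, so that $Y_t$ has law
$Q_t$. Build the walk from the same jumps. The step in progress at time $t$
is the jump at $S=\inf\{s:T_s>t\}$. Let $m_s$ be the law of $(T_s-s,Y_s)$.
For a signed measure $m$ on the plane, define a measure $[m]_z$ on the line
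by its action on test functions,
\[
[m]_z(\phi)=\int m(dz',dy)\frac{\Psi(z-z')}{\mu}
\langle\phi(y+v(z-z'))\rangle .
\]
Then $\|[m]_z\|\le\|m\|/\mu$. If $m$ has density $g$, then $[m]_z$ has
density $(g*\sigma)(z,\cdot)$. A jump crossing the level $t$ occurs at rate
$\Psi(t-T_s)/\mu$. Hence
\begin{equation}\label{rep}
P_t=\int_0^\infty[m_s]_{t-s}\,ds ,
\end{equation}
where $s$ is the value of $S$. Moreover, for $0<\delta\le1/2$,
\begin{equation}\label{early}
\Pr(S\le\delta t)\le C\delta t^{1-\alpha},\qquad
\Pr(S>2t)\le e^{-t/C},
\end{equation}
with $C$ independent of $\delta$. For the first bound, a duration above $t$
occurs with probability at most $C\delta t^{1-\alpha}$. The other durations
have total mean at most $t/2$ and variance at most $C\delta t^{3-\alpha}$,
so Chebyshev's inequality applies. The second is Chernoff's bound for
$\Pr(T_{2t}\le t)$.

Fix a real Schwartz function $\chi$ on the plane with $\hat\chi=1$ on
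$|\xi|\le1$ and $\hat\chi=0$ on $|\xi|\ge2$. Put $g_s=\chi*m_s$. The first
lemma uses the standard separation of small and large jumps \cite{BS}.

\textit{Lemma 1.} Fix $\delta\in(0,1/2]$. Uniformly in
$s\in[\delta t,2t]$, the measure $m_s-g_s$ is negligible, and
\[
t|\partial_sg_s|+\sum_{j=0}^4b^j|\partial_x^jg_s|\le G(z,x),
\]
where $G$ is independent of $s$ and
\begin{equation}\label{env}
\int G\,dz\le C_\delta\Lambda,\qquad \int|z|\,G\,dz\le C_\delta\,t\Theta .
\end{equation}

\textit{Proof.} Write $\nu=\nu_<+\nu_>$, where $\nu_<$ is the restriction
to $\max(\tau,|y|)\le b$, and write $\zeta=(\tau,y)$. Integrating first
over $\tau$ and using $\langle|v|^\alpha\rangle<\infty$ gives
\begin{equation}\label{mom}
t\int\frac{|\zeta|^2}{b^2}d\nu_<+t\int\Big(1+\frac{\tau}{b}\Big)d\nu_>\le C .
\end{equation}
We have $m_s=m_s^<*h_s$, where $h_s$ is the compound Poisson law with
intensity $s\nu_>$. By the symmetry of $F$, the Fourier transform of
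$m_s^<$ at $\xi/b$ is $e^{(s/t)\Phi(\xi)}$, with
\[
\Phi=t\!\int\!\Big(e^{i\xi\cdot\zeta/b}-1-\frac{i\xi\cdot\zeta}{b}\Big)d\nu_<
-i\xi_1t\!\int\!\frac{\tau}{b}\,d\nu_> .
\]
By (\ref{mom}), $\Phi$ and each of its derivatives are $O(1+|\xi|^2)$,
uniformly in $t$.

Choose $0<v_1<v_2$ with $F([v_1,v_2])>0$. The tail of $\psi$ and the
Riemann--Lebesgue lemma give
$\int(1-\cos k\tau)\psi\,d\tau\ge\min(|k|^\alpha,1)/C$. Also
$\max_\pm|\xi_1\pm v\xi_2|\ge|\xi|/C$ for $v\in[v_1,v_2]$. Together with
$t\|\nu_>\|\le C$, this yields
\[
\mathrm{Re}\,\Phi(\xi)\le C-|\xi|^\alpha/C\qquad(|\xi|\le2b).
\]
Thus $\hat\chi(\xi/b)e^{(s/t)\Phi(\xi)}$ and its derivative $t\partial_s$
are bounded in Schwartz space. Hence $\chi*m_s^<$ and its derivatives
$t\partial_s$ and $b^j\partial_x^j$ are bounded by $C_\delta\Omega$, where
$\Omega=\omega_3(z)\omega_3(x)$.

The series for $h_s$ shows that $h_s+t|\partial_sh_s|\le Ch$, where
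$h=\sum_n(4t\nu_>)^{*n}/n!$. So we may take $G=C_\delta\,\Omega*h$. By
(\ref{rule}), (\ref{tails}) and (\ref{mom}), the spatial marginal of
$\Omega*(t\nu_>)^{*n}$ is at most $C^{n+1}\Lambda$. With the weight $|z|$,
bound $|z|$ by the sum of the moduli of its $n+1$ components. The same
three estimates then give $(n+1)C^{n+1}b\,\omega_\alpha$. Summation over
$n$ proves (\ref{env}).

It remains to bound $m_s-g_s$. Let $\nu_\pm$ be the law of
$(\tau,\pm v\tau)$, where $v$ is conditioned on $[v_1,v_2]$ and $\tau$ is
uniform on an interval where $\psi$ is bounded below. Then $\nu$ dominates
a positive multiple of $\nu_++\nu_-$. The measure $\nu_0=\nu_+*\nu_-$ has
compact support and a bounded density, as the Jacobian is at least $2v_1$.
Except with exponentially small probability, there are at least
$n=\lfloor s/C\rfloor$ jumps of each kind. It therefore suffices to bound
$\nu_0^{*n}-\chi*\nu_0^{*n}$. Its $L^2$ norm is exponentially small in $n$,
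because $\hat\nu_0\in L^2$ and $\sup_{|\xi|\ge1}|\hat\nu_0|<1$. Use the
Cauchy--Schwarz inequality on the disc of radius $n^2$, and the rapid decay
of $\chi$ outside it. $\square$

Put $\chi_1=\int\chi\,dz$ and $\tilde Q=\chi_1*Q_t=\int g_t\,dz$. By
Lemma 1, $Q_t-\tilde Q$ is negligible and
$b^j|\tilde Q^{(j)}|\le C\Lambda$. The next bound is the central step.

\textit{Lemma 2.} For each $\delta\in(0,1/2]$ we have $P_t=Q_t+\Delta+R$,
where
\begin{equation}\label{key}
|\Delta(x)|\le\frac{C_\delta}{(t^{1/\alpha}+|x|)^{\alpha}},\qquad
\|R\|\le C\delta t^{1-\alpha}
\end{equation}
for large $t$, and $C$ does not depend on $\delta$.

\textit{Proof.} In (\ref{rep}), keep $\delta t\le s\le2t$, replace $m_s$ by
$g_s$, and set $z=t-s$. This gives
\[
\tilde P(x)=\int_{-t}^{(1-\delta)t}(g_{t-z}*\sigma)(z,x)\,dz .
\]
Put $\Delta=\tilde P-\tilde Q$. The bound on $R$ follows from
(\ref{early}) and Lemma 1. Now compare $\tilde P$ with
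$\tilde Q*\sigma_Y=\int_{\mathbb R}(g_t*\sigma)\,dz$. Inside the range of
integration, $|g_{t-z}-g_t|\le G|z|/t$. Outside it, $|z|\ge t/2$. Hence
\[
|\tilde P-\tilde Q*\sigma_Y|\le2\int\min(1,|z|/t)\,(G*\sigma)(z,x)\,dz .
\]
Write $z=z'+a$, where $a$ is the time coordinate of $\sigma$, and bound the
weight by $|z'|/t+\min(1,a/t)$.

The first term gives at most $C_\delta\Theta*\sigma_Y\le C_\delta\Theta$,
by (\ref{env}) and (\ref{rule}). For the second, the measure
$\min(1,a/t)\sigma$ has mass $O(t^{1-\alpha})$, which is $O(b/t)$ because
$\alpha+1/\alpha\ge2$. Its spatial density on $|y|>b$ is at most
$C(b/t)\omega_\alpha$. By (\ref{rule}) it also contributes at most
$C_\delta\Theta$.

Finally,
$\tilde Q*\sigma_Y-\tilde Q=\int[\tilde Q(x-y)-\tilde Q(x)]\sigma_Y(dy)$.
For $|y|\le b$ the linear Taylor term cancels by symmetry. What remains is
at most $Cb^{-2}\Lambda\int_0^by^{2-\alpha}dy\le C(b/t)\Lambda\le C\Theta$.
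On $|y|>b$ the measure $\sigma_Y$ has mass $O(b/t)$, and (\ref{rule}) again
gives $C\Theta$. $\square$

Away from the pole, I need the known single-step picture
\cite{PRE,BigJump} in the sense of total variation.

\textit{Lemma 3.} Fix $\epsilon>0$. On $|w|>\epsilon$, the law of $X_t/t$
multiplied by $t^{\alpha-1}$ converges to $I(w)dw$ in total variation. For
the flight and for $L_t$, the corresponding limit is $I_0(w)dw$.

\textit{Proof.} Divide $[\delta t,2t]$ into finitely many windows
$[s_i,s_{i+1}]$, with fixed ratios $\gamma_i=s_i/t$ spaced by at most
$\eta$. In $\tilde P$, replace $g_s$ by $g_{s_i}$ on each window. The error
is at most $C_\delta\eta\,\Lambda*\sigma_Y\le C_\delta\eta(\Lambda+\Theta)$.
Its mass on $|x|>\epsilon t$ is at most
$C_{\delta,\epsilon}\eta t^{1-\alpha}$.

Let $(a,va)$ be an independent variable with law $\sigma$, and put
\[
(Z,W)=t^{-1}(T_{s_i}-s_i+a,\ Y_{s_i}+va).
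\]
Up to a negligible measure, the $i$th window now contributes the law of
$tW$ on the event $Z\in A_i=[1-\gamma_{i+1},1-\gamma_i]$.

Fix $0<\rho<\epsilon$. Call a step, including $(a,va)$, long if its
displacement exceeds $\rho t$ in modulus. Two or more long steps have
probability $O(t^{2-2\alpha})$. By Chebyshev's inequality, the event of no
long step and $|W|>\epsilon$ has probability at most
$C\epsilon^{-2}\rho^{2-\alpha}t^{1-\alpha}$.

Suppose there is exactly one long step, of duration $ut$ and velocity $v$.
Multiplied by $t^{\alpha-1}$, its intensity on $u|v|>\rho$ converges in
total variation, by dominated convergence, to the finite measure
\begin{equation}\label{one}
c\,[\gamma_iu^{-1-\alpha}+\alpha^{-1}u^{-\alpha}]\,du\,F(dv).
\end{equation}
The two terms come from a Poisson jump and from $(a,va)$. In either case
the remaining part of $(Z,W)$ is independent of the long step, and it tends
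to zero in probability by the law of large numbers. The measure
(\ref{one}) gives no mass to $u\in\partial A_i$, and its image under $w=uv$
has a density. Translations are continuous in $L^1$, so the remaining part
does not affect the limit in total variation.

Let $\rho\to0$, sum over $i$, and let $\eta\to0$ and then $\delta\to0$. By
(\ref{early}), the limit is the image under $w=uv$ of (\ref{one}) with
$\gamma_i$ replaced by $1-u$, on $0<u<1$. This is (\ref{icd}). For the
flight take $\gamma_i=1$, omit $(a,va)$, and drop the condition on $Z$. For
$L_t$ use the classical asymptotics $L_t(x)\sim tI_0(x)$ as
$|x|/b\to\infty$. $\square$

The last lemma is needed only for part (b). Let $Q'_t$ be the flight of the
second walk, or $L_t$, and put $\tilde Q'=\chi_1*Q'_t$.

\textit{Lemma 4.} Under the assumptions of (b),
\[
\tilde Q-\tilde Q'=(\kappa-\kappa')B+O(\Lambda/b),
\]
where $|B|\le Ctb^{-2}\Lambda$ and $t^{-1}b^3B(bx)\to L_1''(x)$ for each $x$.

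\textit{Proof.} Let $d(y)$ be the difference of the two jump intensities.
Equal $K$ implies equal $I_0$. Hence (\ref{second}) gives
$|d|\le C\min(|y|^{-1-\alpha},|y|^{-2-\alpha})$ and
$\frac12\int y^2d(y)\,dy=\kappa-\kappa'$.

Put $\phi_s=\chi_1*Q_s*Q'_{t-s}$ for $0\le s\le t$. This is the smoothed
law at time $t$ of a symmetric L\'evy process whose jump intensity is a
convex combination of the two. That intensity is at most
$C|y|^{-1-\alpha}$, and the exponent is at least $\min(|k|^\alpha,1)/C$.
The argument of Lemma 1, in one dimension, therefore gives
$b^j|\phi_s^{(j)}|\le C\Lambda$ for $j\le4$, uniformly in $s$. Now
\begin{align*}
\partial_s\phi_s&=\tfrac12\int[\phi_s(x+y)+\phi_s(x-y)-2\phi_s(x)]\,d(y)\,dy\\
&=(\kappa-\kappa')\phi_s''+O(b^{-1-\alpha}\Lambda).
\end{align*}
Here I used Taylor's formula of order four for $|y|\le b$, and (\ref{rule})
for $|y|>b$. Integrate over $s$ and put $B=\int_0^t\phi_s''\,ds$. The
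Fourier transform of $b^3\phi_s''(bx)$ converges to $-k^2e^{-K|k|^\alpha}$
in $L^1$, uniformly in $s$. This gives the limit. $\square$

\textit{Proof of the Theorem.} In case (a) write $P'_t=Q_t$ and $I'=I_0$.
The function $H$ is continuous and homogeneous of degree one. For every
$\eta>0$ it follows that
\begin{equation}\label{cont}
|H(p,p')-H(p_0,p_0')|\le\eta(p_0+p_0')+C_\eta e,
\end{equation}
where $e=|p-p_0|+|p'-p_0'|$. If $p_0/p_0'$ is close enough to $1$, the
right side can be replaced by $Ce$. This is because $H$ is $C^1$ near the
diagonal and $|H|\le C(p+p')$ everywhere. By Lemma 3 and (\ref{cont}), the
region $|x|>\epsilon t$ contributes
\begin{equation}\label{outer}
t^{1-\alpha}\Big[\int_{|w|>\epsilon}H(I,I')\,dw+o(1)\Big].
\end{equation}

For the region $|x|\le\epsilon t$, write
\[
P_t=M+U+R,\qquad P'_t=M+U'+R'.
\]
In case (a) take $M=Q_t$, $U=\Delta$ and $U'=R'=0$. In case (b) take
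$M=L_t$ and $U=\Delta+\tilde Q-\chi_1*L_t$. Define $U'$ likewise, with
$\Delta'=0$ if $P'_t=L_t$. The measure $L_t-\chi_1*L_t$ is negligible,
since its Fourier transform and the derivative of that transform are
exponentially small in $L^2$. So $\|R\|+\|R'\|\le C\delta t^{1-\alpha}$ in
both cases.

By (\ref{lower}), (\ref{key}) and Lemma 4 applied with $Q'_t=L_t$, we have
$|U|+|U'|\le[C_\delta\epsilon+o(1)]M$ in this region. Take $\epsilon$ small,
given $\delta$. Dropping $R$ and $R'$ then costs at most
$C\delta t^{1-\alpha}$, by the Lipschitz form of (\ref{cont}). Taylor's
formula leaves
\begin{equation}\label{inner}
\int_{|x|\le\epsilon t}[\tfrac12f''(1)+e_1]\,\frac{(U-U')^2}{M},
\end{equation}
where $e_1\to0$ uniformly as $t\to\infty$ and then $\epsilon\to0$. The
decisive estimate is
\begin{align}
\int_{|x|\le\epsilon t}\frac{\Delta^2}{\Lambda}dx
&\le\frac{C_\delta}{t}\int_0^{\epsilon t}(b+x)^{1-\alpha}dx\nonumber\\
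&\le C_\delta[\epsilon^{2-\alpha}+o(1)]\,t^{1-\alpha}.\label{pole}
\end{align}
Letting $t\to\infty$, $\epsilon\to0$ and $\delta\to0$, in this order,
proves (a).

In case (b), $U-U'=(\kappa-\kappa')B+\Delta-\Delta'+O(\Lambda/b)$. By
Lemma 4 and dominated convergence,
\[
\int_{|x|\le\epsilon t}B^2/L_t\,dx=[J+o(1)]\,t^{2-4/\alpha}.
\]
The other terms obey (\ref{pole}), since $b^{-2}=o(t^{1-\alpha})$. By the
Cauchy--Schwarz inequality, the cross term in (\ref{inner}) is at most
$C_\delta[\epsilon^{1-\alpha/2}+o(1)]$ times
$t^{1-\alpha}+(\kappa-\kappa')^2t^{2-4/\alpha}$. The same limits prove (b).

For (c), condition on all durations and Poisson times. Let $\tau_*$ be the
duration of the longest straight segment of the path in $[0,t]$. Then
$X_t=v\tau_*+V$ with $v$ independent of $V$, and
$\mathbb E|V/t|^{1+\alpha}\le\langle|v|^{1+\alpha}\rangle$ by Minkowski's
inequality. Use $\tau_*\le t$ and $1+|x|/t\le(1+|x-V|/t)(1+|V|/t)$. The
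conditional density of $X_t$ is then at most
\begin{equation}\label{cond}
C\tau_*^{-1}(1+|x|/t)^{-1-\alpha}\le Ct^\alpha\tau_*^{-1}\Lambda .
\end{equation}
Since $t/\tau_*$ is at most the number of segments, whose mean is $O(t)$,
we get $P_t\le Ct^\alpha\Lambda$.

A better bound holds outside a small set. Split $P_t$ into three parts.
On $S>t/2$, use (\ref{rep}), in which only durations up to $t$ of $\sigma$
occur. So restricted, $\sigma$ has spatial density at most
$Ct|y|^{-1-\alpha}$. Lemma 1 and (\ref{rule}) bound this part by $C\Lambda$
plus a negligible measure. On $S\le t/2$, $\tau_*>\rho t$, the estimates
(\ref{early}) and (\ref{cond}) give the bound $C_\rho\Lambda$. On
$S\le t/2$, $\tau_*\le\rho t$, the durations up to Poisson time $t/2$, each
capped at $\rho t$, add up to at least $t$. This sum has mean at most $t/2$
and variance $O(t^{3-\alpha})$. By Bennett's inequality the event has
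probability $O(t^{-(\alpha-1)/(2\rho)})$.

Thus, for every $n$, $P_t$ is at most $C_n\Lambda$ plus a measure of mass
$O(t^{-n})$. Let $r=dP_t/dM$, with $M=Q_t$ or $L_t$. By (\ref{lower}),
$r\le Ct^\alpha$, and $P_t(r>r_n)=O(t^{-n})$ for some constant $r_n>2$.
Take $n$ large compared with the growth exponent of $f$. Replacing $f(r)$
by the admissible function $f(\min(r,r_n))$ then changes $D_f(P_t\|M)$ by
$o(t^{1-\alpha})$. It leaves $D_f(I\|I_0)$ unchanged, as $I\le I_0$.
$\square$

Let me return to experiments. Suppose that the positions of $N$ independent
particles are recorded at time $t$. One must decide between $P_t$ and
$P'_t$, with equal prior odds. The smallest possible error probability
$\mathcal E$ is half the integral of the minimum of the two product
densities. Following the method of Hellinger transforms \cite{LeCam}, put
$\theta=\frac12+ik$ and $f_\theta(r)=\theta r+1-\theta-r^\theta$. This
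function is admissible, with $f_\theta''(1)=k^2+\frac14$. The identity
\[
\min(p,p')=\frac1{2\pi}\int\frac{p^\theta p'^{\,1-\theta}}{k^2+1/4}\,dk
\]
gives, exactly,
\[
\mathcal E=\frac1{4\pi}\int\frac{[1-D_{f_\theta}(P_t\|P'_t)]^N}{k^2+1/4}\,dk .
\]
The numerator has modulus at most one. If $Nt^{1-\alpha}\to\lambda<\infty$,
part (a) and dominated convergence give, for the walk against the flight,
\begin{equation}\label{error}
\mathcal E\to\frac1{4\pi}\int
\frac{e^{-\lambda\int[\theta I+(1-\theta)I_0-I^\theta I_0^{1-\theta}]dw}}
{k^2+1/4}\,dk .
\end{equation}
The exponential is the Hellinger transform of two Poisson point processes
with the infinite intensities $\lambda I$ and $\lambda I_0$ \cite{Leskela}.
The Cauchy--Schwarz inequality also gives
$\frac14\mathcal A^2\le\mathcal E\le\frac12\mathcal A$, where
$\mathcal A=[1-D_{f_{1/2}}(P_t\|P'_t)]^N$. Hence $\mathcal E\to1/2$ if and
only if $N/t^{\alpha-1}\to0$, and $\mathcal E\to0$ if and only if
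$N/t^{\alpha-1}\to\infty$. In the setting of part (b), if also
$(\kappa-\kappa')^2JNt^{2-4/\alpha}\to\lambda'<\infty$, then (\ref{error})
holds with $I'$ in place of $I_0$ and with the extra factor
$e^{-\lambda'(k^2+1/4)/2}$ in the numerator.

This also decides whether the concrete choice of $\psi$ matters, a point
raised in \cite{Goychuk} and disputed in \cite{Reply}. The former gives as
an example $\psi=\alpha\tau_0^\alpha(\tau_0+\tau)^{-1-\alpha}$. The latter
uses a pure power law above a cutoff $\tau_1$. Take the same $F$, with
$\langle|v|^{1+\alpha}\rangle<\infty$, and
$\tau_1=\alpha^{1/(\alpha-1)}\tau_0$. The two walks then have the same $c$
and the same ICD, while
\[
\kappa=-\frac{\langle v^2\rangle\tau_0}{2-\alpha},\qquad
\kappa'=\frac{(\alpha-1)\alpha^{1/(\alpha-1)}}{2}\,\kappa .
\]
The last factor increases with $\alpha$ and reaches $1$ only at $\alpha=2$,
so $\kappa\neq\kappa'$. Consider a sample of size
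$N\sim\lambda t^{\alpha-1}$, $0<\lambda<\infty$. By (\ref{two}), it cannot
distinguish the two models at all if $\alpha<\alpha_*$. It distinguishes
them with vanishing error if $\alpha>\alpha_*$.

These results concern one dimension and a single observation time, and I
have not estimated the $o(1)$ terms. Within this scope, the objection of
\cite{Goychuk} is justified for $N\ll t^{\alpha-1}$, where no analysis of
the positions can tell the walk from the flight. It fails once $N$ is of
order $t^{\alpha-1}$. There, although every law involved is normalized, the
best achievable error is fixed by the non-normalizable density through
(\ref{error}).

\end{document}
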